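\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\sO{{\mathcal O}}
\newcommand\sD{{\mathcal D}}
\newcommand\sG{{\mathcal G}}
\newcommand\sH{{\mathcal H}}
\newcommand\sI{{\mathcal I}}
\newcommand\sJ{{\mathcal J}}
\newcommand\sM{{\mathcal M}}
\newcommand\sN{{\mathcal N}}
\newcommand\sP{{\mathcal P}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\sU{{\mathcal U}}
\newcommand\sV{{\mathcal V}}
\newcommand\T{{\mathsf T}}
\newcommand\hA{{\widehat A}}
\newcommand\Lot{\otimes^{\mathbf L}}
\newcommand\rr{{\mathbf R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
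\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Sym}{Sym}

\subjclass[2020]{14K12, 14H45, 14F17}
\title{The optimal bound on the Theta-regularity of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an integral curve of degree $d$ in a polarized abelian variety of dimension $r$ is $(d+2)$-$\Theta$-regular, and $(d+1)$-$\Theta$-regular unless it is elliptic. The bounds hold in any characteristic, are attained in every dimension and degree, and replace the bound $4d+2r+1$ of Lombardi--Niu. For non-degenerate curves we prove the Gruson--Lazarsfeld--Peskine type bound $d-r+3$ up to an absolute additive constant. We prove it exactly when $r\geq 8$ and $d\geq r+82$, and on complex abelian varieties of Picard number one.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gruson--Lazarsfeld--Peskine \cite{GLP}, an integral non-degenerate curve of degree $d$ in $\mathbf P^r$ is $(d-r+2)$-regular, and this is optimal. The theorem tells us in which degrees the curve is non-special, hypersurfaces trace a complete linear series on it, and its equations can be found.

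On a polarized abelian variety $(A,\Theta)$ the same questions are controlled by the $\Theta$-regularity of Pareschi--Popa \cite{PP1}. A curve $C\subset A$ is \emph{$n$-$\Theta$-regular} if, for every $i>0$, the locus
$$\big\{\alpha\in \Pic^0(A)\;|\;H^i\big(A,\sI_C((n-1)\Theta)\otimes\alpha\big)\neq 0\big\}$$
has codimension greater than $i$. It is \emph{strongly $n$-$\Theta$-regular} if these loci are empty. Lombardi and Niu showed that an integral curve of degree $d$ in an abelian variety of dimension $r$ is $(4d+2r+1)$-$\Theta$-regular, and $(d+r+1)$-$\Theta$-regular if $\Theta$ is globally generated \cite[Theorem 1.1]{LN}. To our knowledge these have remained the best general bounds. Our main result gives the optimal one.

\begin{theorem}\label{main}
Let $(A,\Theta)$ be a polarized abelian variety of dimension $r>1$ over an algebraically closed field, and let $C\subset A$ be an integral curve of degree $d=(\Theta\cdot C)$. Then $C$ is $(d+2)$-$\Theta$-regular. If $C$ is not an elliptic curve, then it is $(d+1)$-$\Theta$-regular.

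Over $\mathbf C$, for every $r>1$, the first bound is attained for every $d\geq1$ and the second for every $d\geq 2$.
\end{theorem}

Behind this lies a more precise statement. Let $f:X\to A$ be the normalization of $C$, let $\Theta_J$ be a theta divisor on $\Pic^0(X)$, and set
$$\psi:=f^*\circ\phi_\Theta:A\longrightarrow \Pic^0(X),\qquad \Theta_C:=\psi^*\Theta_J .$$
The class $\Theta_C$ is nef. It is ample exactly when $C$ is \emph{non-degenerate}, that is, when $C-C$ generates $A$.

\begin{theorem}\label{class}
In the setting of Theorem \ref{main}, the sheaf $\sI_C(d\Theta-\Theta_C)$ satisfies Generic Vanishing.
\end{theorem}

As a consequence we sharpen \cite[Corollary 1.2]{LN}.

\begin{cor}\label{cor}
Let $n\geq d+1$. For all $\alpha\in\Pic^0(A)$ the line bundle $\sO_C(n\Theta)\otimes\alpha$ is non-special and all its sections extend to $A$. Moreover $C$ is cut out by divisors algebraically equivalent to $n\Theta$, and by divisors linearly equivalent to $(n+1)\Theta$. One can take $n=d$ in the last sentence if $C$ is not elliptic, and throughout if $C$ is non-degenerate.
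\end{cor}

For $r\geq3$ our extremal curves are degenerate, and in the second part of the paper we turn to non-degenerate ones. These have $d\geq r$, with equality only for Abel--Jacobi curves \cite[Corollary 4.2]{De}, whose $\Theta$-regularity is $3$ \cite[Theorem 4.1]{PP1}. The analogue of the bound of \cite{GLP} is therefore $d-r+3$.

\begin{theorem}\label{nondeg}
In the setting of Theorem \ref{main}, suppose that $C$ is non-degenerate. Then $C$ is strongly $(d-r+15)$-$\Theta$-regular. It is strongly $(d-r+3)$-$\Theta$-regular in each of the following cases:
\begin{itemize}
\item[(i).] $r=2$;
\item[(ii).] $r\geq 8$ and $d\geq r+82$;
\item[(iii).] the characteristic is zero and $C$ is numerically proportional to $\Theta^{r-1}$, as is automatic when $A$ has Picard number one.
\end{itemize}
\end{theorem}

We refer to Proposition \ref{two} and Theorem \ref{eigen} for more general statements.

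The proofs are organized as follows. As in \cite{GLP} and \cite{LN}, we recover $\sI_C$, up to finitely many points, as the Fitting ideal of a rank one sheaf $B$ on $C$. Those papers resolve this ideal by an Eagon--Northcott complex, whose length causes the summand $r$ in \cite{LN}. We show instead that if a vector bundle $F$ surjects onto $B$, and both $B$ and the kernel satisfy Generic Vanishing, then so does $\sI_C\otimes\det F$ (Proposition \ref{fitting}). This builds on the results of \cite[\S3]{PP3} on tensor products. For Theorem \ref{class} we take the Pontrjagin product $F=B*\sO_A(\Theta)$, with kernel $B*\sI_0(\Theta)$, so that $\Theta$ need not be globally generated. Pontrjagin products are a standard tool in the subject \cite{Muk,PP3}, and are applied to twisted ideal sheaves, for a different purpose, in \cite{MP}. For Theorem \ref{nondeg} we take for $F$ a sum of as few translates of $\sO_A(2\Theta)$, or of $\sO_A(\Theta)$, as we can.

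\begin{problem}
Is every non-degenerate integral curve $(d-r+3)$-$\Theta$-regular? We expect so, but we have not been able to prove it in general.
\end{problem}

\subsection*{Notation}
We keep $A,\Theta,C,X,f,\psi,d,r$ as above. We write $\hA=\Pic^0(A)$, $g$ for the genus of $X$, and $\equiv$ for numerical equivalence. We denote by $S$ the abelian subvariety generated by $C-C$, and put $s=\dim S$; thus $C$ is elliptic if and only if $s=1$. The \emph{eigenvalues} of a divisor $D$ are the roots of the polynomial $\big((x\Theta-D)^r\big)$.

\section{Preliminaries: generic vanishing for complexes}

For a bounded complex $K$ of coherent sheaves on $A$, let $V^i(K)\subset\hA$ be the locus of those $\alpha$ for which the hypercohomology $H^i(A,K\otimes\alpha)$ is non-zero.

\begin{defn}
The complex $K$ is $GV$ (satisfies \emph{Generic Vanishing}) if $\codim V^i(K)\geq i$ for all $i>0$. It is \emph{$M$-regular} if $\codim V^i(K)>i$ for all $i>0$. It is $I.T.0$ if $V^i(K)=\emptyset$ for all $i>0$.
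\end{defn}

An $M$-regular sheaf is a quotient of a direct sum of elements of $\hA$, and its twist by $\Theta$ is globally generated \cite[Propositions 2.12 and 2.13]{PP1}.

Let $\Phi$ be the Fourier--Mukai transform and set $\T(K):=\rr\mathcal Hom(\Phi(K),\sO_{\hA})$. The derived fiber of $\T(K)$ at $\alpha$ is dual to $\rr\Gamma(K\otimes\alpha)$. Up to $(-1)^*$ this is the symmetric transform of \cite{Sch}. It is an anti-equivalence, inverse to the same functor for $\hA$. The Pontrjagin product $K*K'$ is the derived push-forward of $K\boxtimes K'$ under addition. If $\pi$ is a homomorphism and $L$ is an ample line bundle, then by \cite{Muk,Sch}
\begin{equation}\label{exchange}
\begin{gathered}
\T(K\Lot K')\simeq \T(K)*\T(K'),\qquad \T(\mathbf L\pi^*K)\simeq\rr\widehat\pi_*\T(K),\\
\phi_L^*\Phi(L)\simeq H^0(L)\otimes L^{-1}.
\end{gathered}
\end{equation}
Taking the fiber at the origin in the first formula gives a functorial isomorphism
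\begin{equation}\label{parseval}
\rr\Gamma(A,K\Lot K')^\vee\;\simeq\;\rr\Gamma\big(\hA,\T(K)\Lot(-1)^*\T(K')\big).
\end{equation}
The next facts are essentially due to Hacon \cite{Ha} and Pareschi--Popa \cite{PP2,PP3}. We include proofs because we need them for complexes.

\begin{prop}\label{gv}
\begin{itemize}
\item[(i).] $K$ is $GV$ if and only if $\T(K)$ has no cohomology in negative degrees. It is $M$-regular if and only if in addition $\sH^0\T(K)$ is torsion-free.
\item[(ii).] Derived tensor products and pull-backs by isogenies preserve $GV$.
\item[(iii).] $K$ is $GV$ if and only if $H^i(K\otimes E)=0$ for all $i>0$ and all $I.T.0$ vector bundles $E$. In this case $K\otimes L$ is $I.T.0$ for $L$ ample, and $K$ has no cohomology sheaves in positive degrees.
\item[(iv).] If a line bundle $M$ has $n$ negative eigenvalues, then $M[n]$ is $GV$. The determinant of a $GV$ vector bundle is $GV$.
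\end{itemize}
\end{prop}

\begin{proof}
(i). At a scheme point $y\in\hA$ the Auslander--Buchsbaum formula reads
\begin{equation}\label{AB}
\operatorname{depth}\T(K)_y=\codim y-\max\{i\;|\;y\in V^i(K)\},
\end{equation}
where the depth is the first degree with non-zero local cohomology. So $K$ is $GV$ if and only if all depths are non-negative. This holds if $\T(K)$ has no negative cohomology. Otherwise it fails at a generic point of the support of the negative cohomology. Likewise a $GV$ complex is $M$-regular if and only if the depth is positive at all non-generic points, which means that none of them is associated to $\sH^0\T(K)$.

(ii). This follows from (i) and \eqref{exchange}.

(iii). If $E$ is $I.T.0$, then $\T(E)$ is a vector bundle, and every ample line bundle on $\hA$ arises in this way. So the equivalence follows from (i), \eqref{parseval} and Serre vanishing. For the last assertion take $L$ sufficiently ample.

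(iv). Suppose $M$ has $z$ zero eigenvalues. By Kempf's index theorem \cite[Appendix]{Mum}, $V^i(M)$ is empty for $i>n+z$ and has codimension at least $z$ for all $i$. So $M[n]$ is $GV$. If $F$ is a $GV$ bundle of rank $a$, then $(m_A^*F)(\Theta)$ is $I.T.0$ for all $m\geq1$, so $(m_A^*F)(2\Theta)$ is globally generated. Hence $m^2c_1(F)+2a\Theta$ is nef for all $m$, and $\det F$ is nef.
\end{proof}

We also recall the results of Morikawa and Matsusaka on $\Theta_C$; see \cite[\S\S3--4]{De}.

\begin{lemma}\label{mm}
The homomorphism $\psi$ is finite on $S$, and $\phi_{\Theta_C}(A)=\phi_\Theta(S)$. The eigenvalues of $\Theta_C$ are non-negative algebraic integers with sum $d$. Exactly $s$ of them are non-zero, and $d\geq s$. If $C$ is numerically proportional to $\Theta^{r-1}$, in particular if $A$ has Picard number one, then they all equal the same positive integer.
\end{lemma}

\section{Regularity of arbitrary curves}

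We begin by reducing the problem to finding a good presentation of a sheaf on $C$. The point is that all $\mathcal Tor$ sheaves that occur are supported on a curve.

\begin{lemma}\label{tensor}
For $1\leq i\leq a$ let $\sH_i\subset F_i$ be $GV$ sheaves, with $F_i$ locally free and $F_i/\sH_i$ supported on $C$. Let $\sG$ be the image of $\bigotimes\sH_i$ in $\bigotimes F_i$. Then for every vector bundle $E$ and every $j>0$ the map
$$H^j(\sH_1\Lot\cdots\Lot\sH_a\otimes E)\longrightarrow H^j(\sG\otimes E)$$
is surjective. In particular $\sG$ and $(\bigotimes F_i)/\sG$ are $GV$.
\end{lemma}

\begin{proof}
Form the triangle $K\to\sH_1\Lot\cdots\Lot\sH_a\to\sG$. The cohomology sheaves of $K$ lie in degrees $\leq0$ and are supported on $C$. Hence $H^{j+1}(K\otimes E)=0$ for $j>0$. The last assertion follows from Proposition \ref{gv} (ii).
\end{proof}

\begin{prop}\label{fitting}
Let $B$ be a $GV$ sheaf which is an $\sO_C$-module of rank one, and let $F$ be a vector bundle of rank $a$ on $A$. Let $\sH\to F\to B$ be an exact triangle with $\sH$ a $GV$ complex.
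\begin{itemize}
\item[(i).] The map $F\to B$ is surjective, and $\sI_C\otimes\det F$ is $GV$.
\item[(ii).] If $\det F(\Theta_C)$ is ample and $\sH^{\Lot a}(\Theta_C)$ is $M$-regular, then $\sI_C\otimes\det F(\Theta_C)$ is $M$-regular.
\end{itemize}
Here $\det F(\Theta_C)$ stands for $(\det F)\otimes\sO_A(\Theta_C)$.
\end{prop}

\begin{proof}
By Proposition \ref{gv} (iii) the map $F\to B$ is surjective, so $\sH$ is its kernel. Hence $F$ is $GV$, and so is $\det F$. The image of $\sH^{\otimes a}$ in $\det F$ is $\sJ\otimes\det F$, where $\sJ$ is the $0$-th Fitting ideal of $B$. As $\sJ$ has finite colength in $\sI_C$, it suffices to prove both statements for $\sJ$.

Let $\sG$ be the image of $\sH^{\otimes a}$ in $F^{\otimes a}$. Set $\sQ=F^{\otimes a}/\sG$ and define $\sN$ by
$$0\longrightarrow\sN\longrightarrow\sQ\longrightarrow\det F\otimes\sO_A/\sJ\longrightarrow0 .$$
By Lemma \ref{tensor}, $\sG$ and $\sQ$ are $GV$. We claim that $\sN$ is $GV$ too. Note that quotients and extensions of $GV$ sheaves supported on $C$ are $GV$. The transpositions $\tau$ of the factors act on $\sQ$. So $\sN_0=\sum_\tau(1+\tau)\sQ$ is $GV$, and it equals $\sN$ if the characteristic is not $2$, or if $a=1$.

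In characteristic $2$, the sheaf $\sQ/\sN_0$ is the quotient of $\Sym^aF$ by the image of $\sH^{\otimes a}$. Let $\mathrm{Fr}$ be the absolute Frobenius. The kernel of $\Sym^aF\to\det F$ is the image of $\mathrm{Fr}^*F\otimes F^{\otimes(a-2)}$ under $x\otimes y\mapsto x^2y$. Thus $\sN/\sN_0$ is a quotient of the cokernel of
$$\mathrm{Fr}^*\sH\otimes\sH^{\otimes(a-2)}\longrightarrow\mathrm{Fr}^*F\otimes F^{\otimes(a-2)}.$$
Since $\mathrm{Fr}$ is an isogeny up to an automorphism of the ground field, this cokernel is $GV$ by Lemma \ref{tensor}. The claim follows.

Now let $E$ be a vector bundle such that $\sN\otimes E$, $\sQ\otimes E$ and $\det F\otimes E$ have no higher cohomology. Then $H^i(\sJ\otimes\det F\otimes E)=0$ for $i\geq2$. If moreover $H^1(\sG\otimes E)=0$, then both maps
$$H^0(F^{\otimes a}\otimes E)\longrightarrow H^0(\sQ\otimes E)\longrightarrow H^0(\det F\otimes E\otimes\sO_A/\sJ)$$
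are surjective. Their composition factors through $H^0(\det F\otimes E)$, so $H^1(\sJ\otimes\det F\otimes E)=0$ as well. Letting $E$ range over the $I.T.0$ bundles, we obtain (i) from Proposition \ref{gv} (iii).

For (ii) take $E=\sO_A(\Theta_C)\otimes\alpha$. Let $M$ be the pull-back of an ample line bundle on $A/S$. Then $E\otimes M$ is ample by Lemma \ref{mm}, and $M$ is trivial on every infinitesimal neighborhood of $C$. So $\sN\otimes E$ and $\sQ\otimes E$ have no higher cohomology. Therefore $V^i(\sJ\otimes\det F(\Theta_C))$ is empty for $i\geq2$. For $i=1$ it is contained in $V^1(\sG(\Theta_C))$, which has codimension at least two by Lemma \ref{tensor}.
\end{proof}

We now construct the presentation. Let $\sI_0$ be the ideal sheaf of the origin. The sheaf $\sI_0(\Theta)$ has no $V^i$ with $i\geq2$, and
$$Y:=V^1(\sI_0(\Theta))\quad\text{satisfies}\quad\phi_\Theta^{-1}(Y)=\Bs|\Theta| .$$
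In particular it is $GV$. Let $B$ be a general line bundle of degree $g-1$ on $X$, and set
$$\Xi_B:=V^0(f_*B)=V^1(f_*B).$$
This is the preimage under $f^*$ of a general translate of $\Theta_J$. So it is a divisor containing no component of $Y$, and $f_*B$ is $GV$. Convolving $\sI_0(\Theta)\to\sO_A(\Theta)\to\sO_0$ with $f_*B$ gives a triangle
\begin{equation}\label{triangle}
\sH\longrightarrow F\longrightarrow f_*B,\qquad \sH:=f_*B*\sI_0(\Theta),\quad F:=f_*B*\sO_A(\Theta).
\end{equation}

\begin{prop}\label{conv}
The complex $\sH$ is $GV$, and $F$ is a vector bundle of rank $d$ with $\det F\equiv d\Theta-\Theta_C$.
\end{prop}

\begin{proof}
By the K\"unneth formula,
$$\rr\Gamma(\sH\otimes\alpha)\simeq\rr\Gamma(f_*B\otimes\alpha)\otimes\rr\Gamma(\sI_0(\Theta)\otimes\alpha).$$
Hence $\sH$ is $GV$, because
\begin{equation}\label{loci}
V^0(\sH),\,V^1(\sH)\subset\Xi_B,\qquad V^2(\sH)=\Xi_B\cap Y,\qquad V^i(\sH)=\emptyset\ \text{ for } i>2.
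\end{equation}

Let $p,q$ be the projections of $X\times A$ and let $\delta(x,a)=a-f(x)$. Then $F=\rr q_*(p^*B\otimes\delta^*\sO_A(\Theta))$. On each fiber of $q$ the line bundle has the form $B\otimes f^*L$ with $L\equiv\Theta$. It is non-special since $f_*B$ is $GV$, and it has Euler characteristic $d$. So $F$ is a vector bundle of rank $d$.

By the theorem of the cube, $p^*B\otimes\delta^*\sO_A(\Theta)\otimes q^*\sO_A(-\Theta)$ is, up to an element of $\hA$, the pull-back of a normalized Poincar\'e bundle of $X$ by a translate of $-\psi$. The determinant of cohomology of such a Poincar\'e bundle has class $-\Theta_J$ (\emph{cf}. \cite[\S VII.4]{ACGH}). Hence $\det(F(-\Theta))\equiv-\Theta_C$.
\end{proof}

The next proposition accounts for the gain of one for non-elliptic curves.

\begin{prop}\label{mreg}
Suppose that $s\geq2$, and that $\Bs|\Theta|$ contains no translate of an abelian subvariety $D\supset S$ of codimension one. Then $\sH^{\Lot d}(\Theta_C)$ is $M$-regular for general $B$.
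\end{prop}

\begin{proof}
Since $\sH$ is a $GV$ sheaf, $G=\T(\sH)$ is a sheaf. By \eqref{AB} and \eqref{loci}, each associated subvariety $Z$ of $G$ is a component of $\Xi_B\cap Y_0$, where $Y_0$ is either $\hA$ or a divisorial component of $Y$. Set $S'=\phi_\Theta(S)$. We claim that
\begin{equation}\label{sum}
Z+S'=Y_0+S'.
\end{equation}
Let $\overline Y_0$ be the image of $Y_0$ in $\hA/S'$. The incidence variety $\{(B,y)\;|\;y\in\Xi_B\cap Y_0\}$ is isomorphic to $\Theta_J\times Y_0$, hence irreducible. The fibers of $Y_0\to\overline Y_0$ have dimension at least $s-1\geq1$, and $f^*$ is finite on them. As $\Theta_J$ is ample, they meet every $\Xi_B$. So the incidence variety surjects onto $\Pic^{g-1}(X)\times\overline Y_0$. The locus where this map has excess fiber dimension is a proper closed subset. For general $B$ it therefore contains no component of $\Xi_B\cap Y_0$. Thus each component dominates $\overline Y_0$, which is \eqref{sum}.

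The line bundle $\sO_A(\Theta_C)$ comes from an ample line bundle on the quotient of $A$ dual to $S'$. So $N=\T(\sO_A(\Theta_C))$ is a vector bundle on $S'$. By \eqref{exchange}, the complex $\sH^{\Lot d}(\Theta_C)$ is $GV$, and $\sH^0$ of its transform is the direct image of $G^{\boxtimes d}\boxtimes N$ under addition. This is torsion-free as soon as every associated subvariety $Z_1\times\cdots\times Z_d\times S'$ of $G^{\boxtimes d}\boxtimes N$ dominates $\hA$.

Since $d\geq s\geq2$, it is enough to show $Z_1+Z_2+S'=\hA$. By \eqref{sum} this sum equals $Y_1+Y_2+S'$, where each $Y_i$ is $\hA$ or a divisorial component of $Y$. If it is not $\hA$, then $Y_1$ and $Y_2$ are divisors, and $Y_2$ is invariant under $Y_1-Y_1+S'$. So $Y_2$ is a translate of an abelian subvariety containing $S'$. The components of $\phi_\Theta^{-1}(Y_2)\subset\Bs|\Theta|$ then contradict the hypothesis. We conclude by Proposition \ref{gv} (i).
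\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Apply Propositions \ref{conv} and \ref{fitting} (i) to \eqref{triangle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Theta_C$ is nef, Theorem \ref{class} shows that $\sI_C(d\Theta)$ is $GV$. Hence $\sI_C((d+1)\Theta)$ is $I.T.0$, which gives the first bound.

Suppose $s\geq2$. We show by induction on $r$ that $\sI_C(d\Theta)$ is $M$-regular. After a translation, $C\subset S$. If Proposition \ref{mreg} applies, as it does when $r=s$, we conclude by Proposition \ref{fitting} (ii). Otherwise there is an abelian subvariety $D\supset S$ of codimension one with $\Theta-D$ nef. As $d\geq2$, the divisor $d\Theta-D$ is ample. The assertion then follows from the inductive hypothesis and the sequence
$$0\longrightarrow\sO_A(d\Theta-D)\longrightarrow\sI_C(d\Theta)\longrightarrow\sI_{C/D}(d\Theta)\longrightarrow0 .$$

We turn to sharpness, first on a principally polarized surface $A_0$. Let $A_0=E\times E'$ with the product polarization, and let $C$ be the graph of a homomorphism $E\to E'$ of degree $d-1$. Then $(\Theta\cdot C)=d$, and $d\Theta-C$ has square zero and positive degree. So $V^1(\sI_C(d\Theta))$ is a curve, and $C$ is not $(d+1)$-$\Theta$-regular.

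Next let $d\geq3$, and let $A_0$ be very general in the Humbert surface of the non-square invariant $d^2-4$ \cite[Chapter IX]{vdG}. Then $A_0$ is simple and has a symmetric endomorphism $u$ with $u^2-du+1=0$. This totally positive unit defines a principal polarization \cite[\S5.2]{BL}, represented by a smooth curve $C$ of genus two with $(\Theta\cdot C)=d$. Since $((d-1)\Theta-C)^2=4-2d<0$, we have $V^1(\sI_C((d-1)\Theta))=\widehat{A_0}$. For $d=2$ take $C=\Theta$ in a Jacobian; then $V^2(\sI_C(\Theta))$ is a point. In both cases $C$ is not $d$-$\Theta$-regular.

For $r>2$, place these curves in $A_0\times\{0\}\subset A=A_0\times A'$, with a product polarization. For $n\geq1$ the sheaf $(\sO_{A_0}\boxtimes\sI_0)(n\Theta)$ has no $V^i$ with $i\geq2$. So for $i\geq1$ the locus $V^i(\sI_C(n\Theta))$ contains the preimage of $V^i(\sI_{C/A_0}(n\Theta))$, and the regularity does not drop.
\end{proof}

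\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{class}, $\sI_C(n\Theta)$ is $I.T.0$ for $n\geq d+1$, and also for $n=d$ if $\Theta_C$ is ample. This gives non-speciality and the extension of sections. The statements on equations follow from the generation properties of $M$-regular sheaves and Theorem \ref{main}.
\end{proof}

\section{Regularity of non-degenerate curves}

Throughout this section $C$ is non-degenerate, $\Theta$ is effective, and $e:=d-r$.

\subsection{Divisors imposing few conditions}

Set $L_\alpha=\sO_A(2\Theta)\otimes\alpha$, and let $V_\alpha\subset H^0(X,f^*L_\alpha)$ be the image of $H^0(A,L_\alpha)$. For an effective divisor $\Delta$ on $X$, let $\rho(\Delta)$ be the number of conditions that $\Delta$ imposes on $V_\alpha$ for general $\alpha$.

\begin{lemma}\label{secant}
We have $\dim V_\alpha\geq r+1$ for all $\alpha$. If $\rho\leq r$, then the divisors with $\rho(\Delta)=\rho$ have degree at most $e+\rho$ and form a family of dimension at most $\rho$.
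\end{lemma}

\begin{proof}
For general $a\in A$ we have a divisor $\Gamma_a=f^*t_a^*\Theta$ of degree $d$. Since $\psi$ is finite, the closure $P\subset X^{(d)}$ of these divisors has dimension $r$. For fixed $b$, the divisors $\Gamma_a+\Gamma_{b-a}$ form an $r$-dimensional family in $|V_{\phi_\Theta(b)}|$. This proves the first assertion. Passing to the limit, for every $\Gamma\in P$ there is $b\in A$ such that $\Gamma+\Gamma_a\in|V_{\phi_\Theta(a+b)}|$ for general $a$.

Choose a chain $0=\Delta_0<\Delta_1<\cdots<\Delta_n=\Delta$ with $\deg\Delta_j=j$, and let $P_j=\{\Gamma\in P\;|\;\Gamma\geq\Delta_j\}$. Suppose $\rho(\Delta_{j+1})=\rho(\Delta_j)$ and $\Gamma\in P_j$. For general $a$ we have $\Gamma+\Gamma_a\geq\Delta_{j+1}$, while $\Gamma_a$ is disjoint from $\Delta$. Hence $P_{j+1}=P_j$. At each of the remaining $\rho$ steps the dimension drops by at most one, because containing a given point is an ample divisorial condition on $X^{(d-j)}$. So $r-\rho\leq\dim P_n\leq d-\deg\Delta$.

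Finally, a family of dimension greater than $\rho$ has a member containing $\rho+1$ general points. These impose independent conditions on $V_\alpha$.
\end{proof}

Note that this proof does not use that $f$ is birational onto its image.

\begin{lemma}\label{elliptic}
Let $Z\subset A$ be the scheme-theoretic image of $\Delta$.
\begin{itemize}
\item[(i).] If $Z$ has length at most two, then $H^0(L_\alpha)\to H^0(L_\alpha|_Z)$ is surjective for general $\alpha$. Otherwise $\rho(\Delta)\geq2$.
\item[(ii).] The divisors with $\rho(\Delta)=2$ and $Z$ of length at least three form a family of dimension at most one. They have degree at most $e$, and all but finitely many have degree at most $d/(r-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). The ideal of any length two subscheme $Z'\subset A$ contains a product $\sI_p\sI_{p'}$ with finite colength, and $\sI_p(\Theta)\Lot\sI_{p'}(\Theta)$ is $GV$. As in Lemma \ref{tensor}, $H^1(\sI_{Z'}\otimes L_\alpha)=0$ for general $\alpha$. This gives both assertions.

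(ii). We show that $Z$ lies on a translate of an elliptic factor of $(A,\Theta)$. Set $L=L_0$. The bundle $\sU=\Phi(L|_Z)$ is homogeneous, that is, an iterated extension of numerically trivial line bundles. Let $G\subset\sU$ be the saturation of the image of $\Phi(L)$. It is reflexive of rank two, and $\eta=-c_1(G)$ is nef because $\det G$ embeds in $\bigwedge^2\sU$. By \eqref{exchange}, the sheaf $\phi_L^*G\otimes L$ is generically generated by global sections. So its first Chern class $4(\Theta-\phi_\Theta^*\eta)$ is nef.

Thus the Rosati-symmetric endomorphism $\varepsilon=\phi_\eta\circ\phi_\Theta$ has its eigenvalues in $[0,1]$. The product of the non-zero ones is an integer, so $\varepsilon$ is idempotent. We get a splitting
$$(A,\Theta)=(A_1,\Theta_1)\times(A_2,\Theta_2),\qquad A_1=\operatorname{Im}\varepsilon,$$
where $\Theta_1$ is principal and $\eta$ is the pull-back of the dual polarization on $\widehat{A_1}$.

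On a general fiber $\{\alpha_1\}\times\widehat{A_2}$, the sheaf $G$ is a saturated subsheaf of a homogeneous bundle, with $c_1\equiv0$. Such a subsheaf is homogeneous, by induction on the rank of the bundle. Indeed it either contains the first line bundle of a filtration, or embeds as a saturated subsheaf in the quotient by it. So there $G$ is the transform of a length two subsheaf of $\mathrm{pr}_{2*}(L\otimes\alpha_1|_Z)$. In other words, for general $\alpha$ the image $\Pi_\alpha$ of $H^0(L_\alpha)$ in $L_\alpha|_Z$ is an $\sO_{A_2}$-submodule of length two.

As $L_\alpha$ is globally generated, $\Pi_\alpha$ contains a generator $v$ of $L_\alpha|_Z$. So $Z_2=\mathrm{pr}_2(Z)$ has length at most two. If the length were two, then $\Pi_\alpha=\sO_{Z_2}v$. A length two subscheme of $Z$ contracted by $\mathrm{pr}_2$ would then impose only one condition on $H^0(L_\alpha)$, contrary to the proof of (i). So $Z_2$ is a reduced point, and $r_1=\dim A_1\geq1$.

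Let $G_1$ be the restriction of $G$ to a general fiber $\widehat{A_1}\times\{\alpha_2\}$, and let $L'=\sO_{A_1}(2\Theta_1)$. The reflexive sheaf $\phi_{L'}^*G_1\otimes L'$ is generically generated and has $c_1\equiv0$, so it is trivial. Hence $2^{2r_1}\chi(G_1)=\pm2^{r_1+1}$, which forces $r_1=1$.

There are finitely many such splittings, since a translate of $A_2$ is a component of $\Theta$. Write $f=(f_1,f_2)$ and $d=d_1+d_2$ accordingly. The divisor $\Delta$ lies in a fiber of $f_2$, which bounds the dimension of the family. We have $d_1\geq2$ because $g\geq2$. Lemma \ref{secant}, applied to $f_2$ with $\rho=1$, gives $\deg\Delta\leq d_2-(r-1)+1\leq e$. Finally $f_2(X)$ has degree at least $r-1$, so the fibers over its smooth points have degree at most $d_2/(r-1)$.
\end{proof}

\subsection{Presentations by translates of $2\Theta$}

Fix a line bundle $B$ on $X$ such that $B\otimes f^*\sO_A(-4\Theta)$ has no cohomology. Then $f_*B(-j\Theta)$ is $I.T.0$ for $j\leq3$, and $h^0(B)=4d$. The spaces $U_\alpha=H^0(B\otimes f^*L_\alpha^{-1})$ are base point free and form a vector bundle over $\hA$. A \emph{generator} is a pair $(\alpha,\sigma)$ with $\sigma\in U_\alpha$. It defines a map $L_\alpha\to f_*B$, whose image on global sections is $\sigma V_\alpha$.

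Call a divisor $\Delta>0$ \emph{admissible} if it is contained in a member of some $|V_\beta|$. Then $f_*B(-\Delta)$ is $I.T.0$, and $H^1(B(-\Delta)\otimes f^*L_\alpha^{-1})=0$ for general $\alpha$. We say that $\alpha$ is \emph{good} for $\Delta$ if this vanishing holds and $\Delta$ imposes $\rho(\Delta)$ conditions on $V_\alpha$. We say that $\Delta$ is a \emph{support} of $\xi\in H^0(B)^\vee$ if it is minimal with the property that $\xi$ vanishes on $H^0(B(-\Delta))$.

\begin{lemma}\label{count}
Let $\sD$ be a constructible family of admissible divisors, of dimension at most $\delta$, and let $E\subset H^0(B)^\vee$ be a subspace. Let $\rho\geq1$, and suppose that
$$\rho(\Delta)\geq\rho\quad\text{and}\quad(m-\delta)\rho\geq\min\{\deg\Delta,\dim E\}\qquad\text{for all }\Delta\in\sD .$$
Then, for $m$ general generators $(\alpha_i,\sigma_i)$, no $\xi\in E$ with a support in $\sD$ vanishes on all the $\sigma_iV_{\alpha_i}$.
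\end{lemma}

\begin{proof}
We use induction on $\delta$. The members of $\sD$ for which $\alpha_i$ is not good form a family of dimension less than $\delta$, depending only on $\alpha_i$. They are excluded by the inductive hypothesis, applied to the other $m-1$ generators.

Suppose that all $\alpha_i$ are good for a support $\Delta$ of $\xi$. By minimality, $\xi$ induces a perfect pairing between the restrictions to $\Delta$ of $f^*L_{\alpha_i}$ and of $B\otimes f^*L_{\alpha_i}^{-1}$. So $\xi(\sigma_iV_{\alpha_i})=0$ amounts to $\rho(\Delta)$ independent linear conditions on $\sigma_i$. The pairs $(\Delta,[\xi])$ depend on at most $\delta+(m-\delta)\rho-1<m\rho$ parameters. Hence general $\sigma_1,\ldots,\sigma_m$ exclude all of them.
\end{proof}

\begin{prop}\label{two}
Let $\mu=1+\lfloor4d/(r+1)\rfloor$, and let $m$ be an integer such that
\begin{itemize}
\item[(a).] $2m\geq e$;
\item[(b).] $m\geq1+4d/(r+1)$;
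\item[(c).] $m\geq1+e/\rho+\min\{\rho,\mu\}$ for $3\leq\rho\leq r$.
\end{itemize}
Then $\sI_C(2m\Theta)$ is $GV$.
\end{prop}

\begin{proof}
By (b) we have $m\geq\mu$ and $m\geq4$. Choose $m$ general generators, and set $W_j=\sum_{i\leq j}\sigma_iV_{\alpha_i}\subset H^0(B)$. Let $j$ be the first index with $\sigma_jV_{\alpha_j}\cap W_{j-1}\neq0$. By Lemma \ref{secant} we have $(j-1)(r+1)\leq\dim W_{j-1}\leq4d$, so $j$ exists and $j\leq\mu$.

Pick $0\neq v\in V_{\alpha_j}$ with $\sigma_jv\in W_{j-1}$, and let $D$ be its divisor. We use a standard observation on linear spaces of matrices \cite{Fl}. Among the maps $V_{\alpha_j}\to H^0(B)/W_{j-1}$ given by elements of $U_{\alpha_j}$, the one given by $\sigma_j$ has maximal rank. If $\sigma v\notin W_j$ for some $\sigma\in U_{\alpha_j}$, then $\sigma_j+c\sigma$ would have larger rank for a general scalar $c$. Hence
$$H^0(B(-D))=vU_{\alpha_j}\subset W_j .$$
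So every non-zero $\xi\in W_m^\perp$ has a support $\Delta\leq D$. The divisors $\Delta\leq D$ form a finite family, with respect to which the last $m-j$ generators are general. Let $\rho=\rho(\Delta)$, and let $Z$ be the scheme-theoretic image of $\Delta$. Lemma \ref{count} rules out the following three cases.

\smallskip
\emph{Case $\rho\geq r+1$.} Use the finite family, the last $m-j$ generators and $E=W_j^\perp$. By (b),
$$\dim E\leq4d-(j-1)(r+1)\leq(m-j)(r+1).$$

\emph{Case $3\leq\rho\leq r$.} By Lemma \ref{secant} and (c), $\deg\Delta\leq e+\rho\leq(m-\min\{\rho,j\})\rho$. If $j\leq\rho$, use the finite family and the last $m-j$ generators. Otherwise use all $m$ generators and the family of all admissible divisors with this value of $\rho$, which has dimension at most $\rho$.

\smallskip
\emph{Case $\rho\leq2$ and $Z$ of length at least three.} Use all $m$ generators and Lemma \ref{elliptic}. Its finitely many exceptional divisors are excluded by (a). The others are excluded because (b) gives $2(m-1)\geq d/(r-1)$.

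\smallskip
Thus $Z$ has length at most two. Such divisors form a family of dimension at most two, so at most two of the $\alpha_i$ are not good for $\Delta$. For good $\alpha_i$, Lemma \ref{elliptic} (i) shows that the image of $\sigma_iV_{\alpha_i}$ in $f_*(B|_\Delta)$ is the $\sO_A$-submodule $\sigma_i\cdot L_{\alpha_i}|_Z$. If $\Delta$ contained a point $x$ over the smooth locus of $C$, we would get $\sigma_i(x)=0$ for at least $m-2\geq2$ indices. This is impossible for general sections. So $\Delta$ lies over the singular locus of $C$.

There are finitely many admissible divisors of this last kind, and all $\alpha_i$ are good for them. As $W_m^\perp$ is a vector space, $W_m$ contains $H^0(B(-\Delta))$ for a single such $\Delta$, or for $\Delta=0$. Let $B'\subset f_*B$ be the preimage of $\sum_i\sigma_i\cdot L_{\alpha_i}|_Z\subset f_*(B|_\Delta)$. Then $H^0(B')=W_m$, and $B'$ is $I.T.0$ because it contains $f_*B(-\Delta)$ with finite colength. The generators give a triangle
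$$\sH\longrightarrow F=\bigoplus_{i=1}^mL_{\alpha_i}\longrightarrow B'$$
in which $H^0(F)\to H^0(B')$ is surjective. So $V^1(\sH)\neq\hA$ and $V^i(\sH)=\emptyset$ for $i\geq2$. Hence $\sH$ is $GV$, and Proposition \ref{fitting} (i) applies with $\det F\equiv2m\Theta$.
\end{proof}

\subsection{Presentations by translates of $\Theta$}

Here the generators are parametrized by a Brill--Noether locus.

\begin{theorem}\label{eigen}
Suppose that the characteristic is zero, and let $t$ be the number of eigenvalues of $\Theta_C$ that are at least $1$. Then $\sI_C((d-t+1)\Theta)$ is $GV$.
\end{theorem}

\begin{proof}
By Lemma \ref{mm}, $1\leq t\leq r\leq\min\{d,g\}$. Let $Q$ be a general line bundle of degree $g-t$ on $X$, and let $B=f_*Q\otimes\sO_A(\Theta)$. Then $\chi(B)=d-t+1\geq1$. The locus $V^1(B)$ is the preimage of a general translate of a subset of $\Pic^0(X)$ of codimension at least two. So $B$ is $M$-regular by Kleiman's transversality theorem \cite{Kl} (\emph{cf}. \cite[\S3]{LN}).

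Let $D$ be a reduced divisor of large degree on $X$. Then $\T(f_*Q)$ is represented by the complex
$$u:\sP=\T(f_*\sO_D)\longrightarrow T=\T(f_*Q(D))$$
in degrees $-1$ and $0$. Here $T$ is a vector bundle, say of rank $\tau$, and $\sP$ is a sum of $\tau+t-1$ numerically trivial line bundles. The bundle $T$ is $GV$ on $\hA$, since its transform is a sheaf. As in Proposition \ref{conv}, $\phi_\Theta^*\det T\equiv\Theta_C$.

Let $\sM=\operatorname{coker}u$. Its fiber at $z\in\hA$ is $H^0(Q\otimes f^*z)^\vee$, and
$$\mathbf P(\sM)=X^{(g-t)}\times_{\Pic^{g-t}(X)}\hA .$$
By \cite{Kl} this is smooth of dimension $r-t$, or empty. So $u$ drops rank in the expected codimension $t$, and the Buchsbaum--Rim complex \cite[Theorem B.2.2]{Laz} is a resolution
$$0\to R_{t-2}\to\cdots\to R_0\to\sP\to T\to\sM\to0,\qquad R_j=\bigwedge^{\tau+1+j}\sP\otimes(\Sym^jT\otimes\det T)^\vee .$$
In particular $\sM$ is Cohen--Macaulay of codimension $t$. By the description of $\mathbf P(\sM)$, it is generically a line bundle on a reduced scheme. Hence a local section of $\sM$ which vanishes in every fiber is zero.

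Fix a general $\alpha\in\hA$ and set $\sV=(-1)^*\T(\sO_A(\Theta)\otimes\alpha)$. We claim that $H^1(\ker u\otimes\sV)=0$. It suffices to show $H^{j+1}(R_j\otimes\sV)=0$ for $0\leq j\leq t-2$. By Serre duality, pull-back by $\phi_\Theta$, and \eqref{exchange}, this reduces to
$$H^{r-j-1}\big(A,\phi_\Theta^*\Sym^jT\otimes M\big)=0$$
for a general line bundle $M\equiv\Theta_C-\Theta$. Such an $M$ has $r-t$ negative eigenvalues, and $\Sym^jT$ is a summand of $T^{\otimes j}$. So $\phi_\Theta^*\Sym^jT\otimes M[r-t]$ is $GV$ by Proposition \ref{gv}. As $r-j-1>r-t$, the claim follows.

By \eqref{parseval} and the claim, we have an injection
$$H^0(B\otimes\alpha)^\vee=H^0(\T(f_*Q)\otimes\sV)\hookrightarrow H^0(\sM\otimes\sV).$$
Its composition with evaluation at $z$ is, by functoriality, dual to the multiplication map
$$H^0(Q\otimes f^*z)\otimes H^0(\sO_A(\Theta)\otimes z^{-1}\otimes\alpha)\longrightarrow H^0(B\otimes\alpha).$$
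So the images of these maps span $H^0(B\otimes\alpha)$, which has dimension $d-t+1$. We can therefore choose $m\leq d-t+1$ sections of line bundles $Q\otimes f^*z_i$ such that the resulting map
$$F=\bigoplus_{i=1}^m\sO_A(\Theta)\otimes z_i^{-1}\longrightarrow B$$
is surjective on global sections after twisting by $\alpha$. Then $\T(B)\to\T(F)$ is generically injective. It is injective because $\T(B)$ is a torsion-free sheaf. By Proposition \ref{gv} (i), the complex $\sH$ in the triangle $\sH\to F\to B$ is $GV$, and we conclude by Proposition \ref{fitting} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
Recall that if $\sI_C(n\Theta)$ is $GV$, then $C$ is strongly $n'$-$\Theta$-regular for all $n'\geq n+2$.

For $r\leq13$ the first assertion follows from Theorem \ref{class}. For $r\geq14$ we apply Proposition \ref{two} with $m=\lceil e/2\rceil+6$, so that $2m\leq e+13$. Since $4d/(r+1)\leq4+4e/15$, conditions (a) and (b) hold. The right-hand side of (c) is at most $6+e/3$ if $\rho\leq5$, and at most $6+e/6+4e/15$ if $\rho\geq6$. Both are at most $m$.

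Case (i) follows from Theorem \ref{class}, since $\Theta_C$ is ample.

In case (ii) we take $m=\lceil e/2\rceil$, so that $2m\leq e+1$. Condition (b) holds because, for $e\geq82$,
$$1+\frac{4d}{r+1}=5+\frac{4(e-1)}{r+1}\leq5+\frac{4(e-1)}{9}\leq\frac e2 .$$
If $\rho\leq12$, the right-hand side of (c) is at most $13+e/3\leq e/2$. If $\rho\geq13$, then $r\geq13$, and it is at most $6+e/13+2e/7\leq e/2$.

In case (iii), Lemma \ref{mm} gives $t=r$, and we apply Theorem \ref{eigen}.
\end{proof}

\end{document}
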